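\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setlist[enumerate]{label=\upshape{(\roman*)}}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks

\def\eps{\varepsilon}
\def\lam{\lambda}
\def\E{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}

\begin{document}
\title[A Br\'egman inequality for all matchings]{A Br\'egman inequality for all matchings, and the\\ Upper Matching Conjecture for large irregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp upper bound on the matching polynomial of an arbitrary graph in terms of its degree sequence: $Z_G(\lam)\le\prod_v Z_{K_{d_v,d_v}}(\lam)^{1/(2d_v)}$ for every $\lam>0$. The limit $\lam\to\infty$ is the Kahn--Lov\'asz form of Br\'egman's theorem, and the regular case is a theorem of Davies, Jenssen, Perkins, and Roberts. We also show that, on polynomially many vertices in the maximum degree, a union of balanced complete bipartite graphs has the most matchings of each size among all graphs with its degree sequence. This extends the Upper Matching Conjecture for large graphs from regular to irregular graphs. The proof is an induction based on a differential inequality in $\lam$.
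\end{abstract}

\maketitle

\section{Introduction}

For a finite simple graph $G$, write $m_k(G)$ for the number of its $k$-edge matchings. The matching polynomial
\[
Z_G(\lam)=\sum_{k\ge0}m_k(G)\lam^k
\]
is the partition function of the monomer-dimer model on $G$, and $m(G)=Z_G(1)$ counts all matchings. We denote the degree of a vertex $v$ by $d_v$. In this paper a \emph{biclique} always means a balanced complete bipartite graph $K_{t,t}$ with $t\ge1$.

How many matchings can a graph with given degrees have? For perfect matchings the answer is classical. Br\'egman~\cite{Bregman} proved Minc's conjecture on the permanents of $0$--$1$ matrices, and Kahn and Lov\'asz (see~\cite{AF}) obtained the version for general graphs: if $G$ has $n$ vertices, none of them isolated, then
\begin{equation}\label{eqKL}
m_{n/2}(G)\le\prod_{v}(d_v!)^{1/(2d_v)}\,.
\end{equation}
Every disjoint union of bicliques attains this bound, whatever the sizes of its components.

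For matchings that are not perfect, work on sharp bounds has concentrated on regular graphs, guided by the Upper Matching Conjecture. Here $H_{d,n}$ consists of $n/(2d)$ disjoint copies of $K_{d,d}$.

\begin{conj}[Friedland, Krop, Markstr\"om~\cite{FKM}]\label{conjUM}
If $2d$ divides $n$ and $G$ is a $d$-regular graph on $n$ vertices, then $m_k(G)\le m_k(H_{d,n})$ for every $k$.
\end{conj}

After approximate results in~\cite{CGT,IK}, Davies, Jenssen, Perkins, and Roberts~\cite{DJPR1} used the occupancy method to prove that $Z_G(\lam)\le Z_{K_{d,d}}(\lam)^{n/(2d)}$ for $d$-regular $G$. They later proved Conjecture~\ref{conjUM} for $k\ge\eps n$ and large $n$~\cite{DJPR2}. Davies, Jenssen, and Perkins~\cite{DJP} then proved it for all $k$ once $n$ is large in terms of $d$.

These exact results all use regularity. For irregular graphs, the extremal graphs were found in~\cite{FKM} when every degree is $1$ or $2$, and Ilinca and Kahn~\cite{IK} gave entropy bounds for all degree sequences, with an error factor that is exponential in $n$ when the degrees are bounded. Our main result extends~\eqref{eqKL} to the whole matching polynomial, with no error term and no assumption on the degrees.

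\begin{theorem}\label{thmMain}
For every graph $G$ without isolated vertices and every $\lam>0$,
\[
Z_G(\lam)\le\prod_{v\in V(G)}Z_{K_{d_v,d_v}}(\lam)^{1/(2d_v)}\,.
\]
Equality holds if and only if $G$ is a disjoint union of bicliques.
\end{theorem}

Dividing by $\lam^{n/2}$ and letting $\lam\to\infty$ gives~\eqref{eqKL}, and taking $G$ regular gives the bound of~\cite{DJPR1}. The proof uses neither result. At $\lam=1$ the theorem reads $m(G)\le\prod_v m(K_{d_v,d_v})^{1/(2d_v)}$.

Our second result is that in large graphs the comparison holds for each coefficient separately.

\begin{theorem}\label{thmCoeff}
Let $\Delta\ge2$, and let $H$ be a disjoint union of bicliques with maximum degree at most $\Delta$ and $n\ge(2\Delta)^{312}$ vertices. If $G$ has the same degree sequence as $H$, then
\[
m_k(G)\le m_k(H)\quad\text{for every }k\,.
\]
For $4\le k\le n/2$, equality holds only if $G$ is isomorphic to $H$.
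\end{theorem}

The case $H=H_{d,n}$ is the theorem of~\cite{DJP} for matchings, now with an explicit threshold that is polynomial in $d$. We have not optimized the exponent. Our argument does need $n$ to be large, so it does not prove Conjecture~\ref{conjUM} in full.

\subsection{New techniques}

Let $F_G(\lam)$ be the product in Theorem~\ref{thmMain}, where an isolated vertex contributes the factor $1$. Counting matchings with one marked edge gives
\begin{equation}\label{eqDeriv}
Z_G'(\lam)=\sum_{uv\in E(G)}Z_{G-u-v}(\lam)\,.
\end{equation}
We view~\eqref{eqDeriv} as a system of differential equations indexed by graphs, and show that $F$ is a supersolution. This recursion suits the problem because deleting both ends of an edge of $K_{t,t}$ leaves $K_{t-1,t-1}$, so nothing is lost on the extremal graphs. The deletion destroys regularity, so even for regular $G$ the induction needs the irregular statement.

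The differential inequality has room to spare at every edge that lies in a triangle or joins vertices of different degrees. By keeping track of this we obtain a stability theorem, from which we will deduce Theorem~\ref{thmCoeff}. Let $T(G)$ be the number of edges of $G$ in components that are not bicliques.

\begin{theorem}\label{thmStab}
If $\Delta\ge2$ and $G$ has maximum degree at most $\Delta$, then for every $\lam>0$,
\[
Z_G(\lam)\le F_G(\lam)\exp\left\{-\frac{T(G)}{256\Delta^{13}}\left(\frac{\lam}{1+\lam}\right)^4\right\}.
\]
\end{theorem}

The logarithm of the factor contributed by a vertex to $F_G$ is strictly concave in its degree. Theorem~\ref{thmMain} therefore also applies when only the numbers of vertices and edges are prescribed.

\begin{cor}\label{corEdges}
Let $t\ge1$ and let $H$ be a disjoint union of copies of $K_{t,t}$ and $K_{t+1,t+1}$. For every $\lam>0$, the graph $H$ is the unique maximizer of $Z_G(\lam)$ among graphs with $|V(H)|$ vertices and $|E(H)|$ edges.
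\end{cor}

\subsection{Related work}

For independent sets, the regular case is due to Kahn~\cite{Kahn} and Zhao~\cite{Zhao}. Kahn's conjectured extension to irregular graphs was proved by Sah, Sawhney, Stoner, and Zhao~\cite{SSSZ}, using a vertex deletion scheme of Galvin and Zhao~\cite{GZ}. Theorem~\ref{thmMain} is the counterpart of their theorem for matchings. It has to take a different form, since their product over edges fails for matchings (see Section~\ref{secConclude}). The survey~\cite{ZhaoSurvey} gives more background.

Short proofs of Br\'egman's theorem were given by Schrijver~\cite{Schrijver} and Radhakrishnan~\cite{Rad}. The idea of applying a product bound inductively to all the graphs $G-u-v$ goes back to Schrijver's proof, and Huber~\cite{Huber} used permanent bounds that are supersolutions of a deletion recursion. Lee~\cite{Lee} has recently given an asymptotic extension of~\eqref{eqKL} to graph factors. For graphs with given numbers of vertices and edges, Keough and Radcliffe~\cite{KR} found those with the fewest matchings, and the largest number of perfect matchings is studied in~\cite{AAFMT}.

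The passage from stability to coefficients follows the plan of~\cite{DJPR2,DJP}. As there, we split off the extremal components and treat small $k$ by a series expansion. We use the Heilmann--Lieb theorem~\cite{HL} in place of the local limit theorem and the cluster expansion.

\subsection{Organization}

Section~\ref{secOutline} reduces Theorem~\ref{thmMain} to a differential inequality. Section~\ref{secBiclique} establishes the properties of bicliques that we need, and Section~\ref{secLocal} proves the inequality. Theorem~\ref{thmStab} is proved in Section~\ref{secStab} and Theorem~\ref{thmCoeff} in Section~\ref{secCoeff}. Section~\ref{secConclude} contains the proof of Corollary~\ref{corEdges}, further consequences, a counterexample to a conjecture of Ilinca and Kahn, and open problems.

\section{Proof outline for Theorem~\ref{thmMain}}\label{secOutline}

Logarithms are natural, primes denote derivatives in $\lam$, and we put
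\[
x=\frac{\lam}{1+\lam}\,.
\]
Let $P_t=Z_{K_{t,t}}(\lam)$, with $P_0=1$. Set $a_0=0$, and for $t\ge1$ set
\[
a_t=\frac{\log P_t}{t}\quad\text{and}\quad w_t=\frac{P_t}{P_{t-1}}\,.
\]
By~\eqref{eqDeriv} we have $P_t'=t^2P_{t-1}$, and hence
\begin{equation}\label{eqF}
\log F_G=\frac12\sum_v a_{d_v}\,,\qquad \frac{F_G'}{F_G}=\frac12\sum_{v:\,d_v\ge1}\frac{d_v}{w_{d_v}}\,.
\end{equation}

\begin{defn}
An edge of $G$ is \emph{defective} if it lies in a triangle or its ends have different degrees. We write $S(G)$ for the number of defective edges.
\end{defn}

For an edge $uv$ let $\rho_{uv}=F_{G-u-v}/F_G$. All of our upper bounds rest on the next lemma.

\begin{lemma}\label{lemLocal}
If $\Delta\ge2$ and $G$ has maximum degree at most $\Delta$, then for every $\lam>0$,
\[
\sum_{uv\in E(G)}\rho_{uv}\le\frac{F_G'}{F_G}-\frac{x^2S(G)}{4\Delta^6(1+\lam)}\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
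We show that $Z_G\le F_G$ on $[0,\infty)$ by induction on the number of vertices, allowing isolated vertices. If $G$ has no edges then both sides equal $1$. Otherwise~\eqref{eqDeriv}, the induction hypothesis and Lemma~\ref{lemLocal} give
\[
Z_G'=\sum_{uv}Z_{G-u-v}\le\sum_{uv}F_{G-u-v}\le F_G'\,.
\]
Since $Z_G(0)=F_G(0)=1$, integration completes the induction. A union of bicliques gives equality because $Z_G$ is multiplicative over components. For every other graph without isolated vertices we have $T(G)>0$, and Theorem~\ref{thmStab} makes the inequality strict.
\end{proof}

To prove Lemma~\ref{lemLocal} we bound $\rho_{uv}$ by a product $y_uy_v$. Here $y_u^2=e^{-z_u}/w_{d_u}$, and $z_u$ measures how the degrees of the neighbors of $u$ differ from $d_u$. We then split each product by the AM--GM inequality, choosing the weights so that those at $u$ add up to $d_u(1+z_u)$. The inequality $(1+z)e^{-z}\le1$ finishes the argument at each vertex separately. Such weights are available because the second differences of $a_t$ lie between $-1/(t(t+1))$ and $0$, which we prove first.

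\section{Matchings in complete bipartite graphs}\label{secBiclique}

\begin{lemma}\label{lemW}
For every $\lam>0$ the following hold.
\begin{enumerate}
\item The sequence $(w_t)_{t\ge1}$ is concave, and $w_{t+1}-w_t\ge\lam$.
\item The sequence $w_t/t$ is strictly decreasing. In particular $w_t\le t(1+\lam)$.
\item For $t\ge2$,
\[
\frac{x^2}{t^2}\le\log\frac{w_t^2}{w_{t-1}w_{t+1}}\le\frac1{t^2-1}\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge1$ let $Q_t=Z_{K_{t-1,t}}(\lam)$ and $q_t=Q_t/P_{t-1}$. Expanding at one vertex gives $P_t=Q_t+t\lam P_{t-1}$ and $Q_{t+1}=P_t+t\lam Q_t$. Thus
\[
w_t=t\lam+q_t\quad\text{and}\quad q_{t+1}=1+\phi(t\lam,q_t)\,,\qquad\text{where }\phi(\alpha,\beta)=\frac{\alpha\beta}{\alpha+\beta}\,.
\]
We have $q_1=1$ and $q_2=1+x$. Put $q_0=1-x>0$. Then the recursion for $q_{t+1}$ also holds at $t=0$, and $q_0+q_2=2q_1$. On the region $\alpha\ge0$, $\beta>0$, the function $\phi$ is concave and is nondecreasing in each variable. So if $q_{t-1}+q_{t+1}\le2q_t$, then
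\[
q_t+q_{t+2}=2+\phi\big((t-1)\lam,q_{t-1}\big)+\phi\big((t+1)\lam,q_{t+1}\big)\le2+2\phi(t\lam,q_t)=2q_{t+1}\,.
\]
Hence $(q_t)_{t\ge0}$ is concave. An infinite positive concave sequence is nondecreasing, which gives (i). Concavity also gives $(t+1)q_t\ge tq_{t+1}+q_0>tq_{t+1}$, which gives (ii).

For the lower bound in (iii), let $\delta=w_t-w_{t-1}\ge\lam$. By (i) and (ii),
\[
\frac{w_{t-1}w_{t+1}}{w_t^2}\le\frac{(w_t-\delta)(w_t+\delta)}{w_t^2}\le1-\frac{x^2}{t^2}\,.
\]

For the upper bound we let $\lam$ vary. Put $p_t=t/w_t$ for $t\ge1$, and $p_0=0$. Then $(\log P_t)'=tp_t$, so $(\log p_t)'=(t-1)p_{t-1}-tp_t$ for $t\ge1$. We claim that
\[
g_t:=\log\frac{p_t^2}{p_{t-1}p_{t+1}}>0\qquad\text{for all }t\ge2\text{ and }\lam\ge0\,.
\]
We use induction on $t$. We have $g_t(0)=\log(t^2/(t^2-1))>0$ and
\[
g_t'=(t+1)p_{t+1}-3tp_t+3(t-1)p_{t-1}-(t-2)p_{t-2}\,.
\]
Suppose that $g_t$ has a positive zero. At the smallest one we have $g_t'\le0$. At that point let $r=p_t/p_{t-1}$, so that $r>1$ by (ii), and $p_{t+1}=r^2p_{t-1}$. Also $(t-2)p_{t-2}\le(t-2)p_{t-1}/r$. This is trivial for $t=2$, and follows from $g_{t-1}>0$ for $t\ge3$. Therefore
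\begin{align*}
g_t'&\ge\frac{p_{t-1}}{r}\big[(t+1)r^3-3tr^2+3(t-1)r-(t-2)\big]\\
&=\frac{p_{t-1}}{r}(r-1)^2\big[(t+1)r-(t-2)\big]>0\,,
\end{align*}
a contradiction. The claim says that $w_t^2/(w_{t-1}w_{t+1})<1+1/(t^2-1)$, which completes (iii).
\end{proof}

Since $a_t$ is the average of $\log w_1,\dots,\log w_t$, Lemma~\ref{lemW}(i) shows that
\begin{equation}\label{eqAmono}
0=a_0<a_1=\log(1+\lam)<a_2<a_3<\cdots\,.
\end{equation}
We now define
\[
b_t=a_t-a_{t-1}\quad(t\ge2)\,,\qquad b_1=b_2+\frac{x^2}{4}\,.
\]
The first increment $a_1-a_0$ is unbounded as $\lam\to\infty$, and $b_1$ is a bounded substitute for it. For every $t\ge1$ we have
\begin{equation}\label{eqWab}
\log w_t=ta_t-(t-1)a_{t-1}=a_t+(t-1)b_t\,.
\end{equation}

\begin{lemma}\label{lemB}
For every $\lam>0$ and $t\ge1$ we have $a_t-a_{t-1}\ge b_t$ and
\[
\frac{x^2}{(t+1)^3}\le b_t-b_{t+1}\le\frac1{(t+1)^2}\,.
\]
\end{lemma}

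\begin{proof}
The first assertion needs proof only for $t=1$. As $P_2=1+4\lam+2\lam^2$,
\[
e^{-2(a_1-b_2)}=\frac{1+4\lam+2\lam^2}{(1+\lam)^4}=1-\frac{\lam^2(2+\lam)^2}{(1+\lam)^4}\le1-x^2\,.
\]
So $a_1\ge b_2+x^2/2\ge b_1$.

The second assertion holds for $t=1$ by the definition of $b_1$. For $t\ge2$, taking second differences in~\eqref{eqWab} gives
\[
(t+1)(b_t-b_{t+1})=(t-2)(b_{t-1}-b_t)+\log\frac{w_t^2}{w_{t-1}w_{t+1}}\,.
\]
By induction and Lemma~\ref{lemW}(iii), the right side is at least $x^2/t^2$ and at most
\[
\frac{t-2}{t^2}+\frac1{t^2-1}\le\frac{t-1}{t^2-1}=\frac1{t+1}\,.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lemLocal}}\label{secLocal}

We may discard the isolated vertices of $G$. Let $\eps=x^2/\Delta^4$, and for each vertex $u$ define
\[
z_u=\sum_{v\in N(u)}(b_{d_v}-b_{d_u})\,,\qquad y_u=\left(\frac{e^{-z_u}}{w_{d_u}}\right)^{1/2}.
\]

\begin{lemma}\label{lemProduct}
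Every edge $uv$ satisfies $\rho_{uv}\le y_uy_v$. If $uv$ lies in a triangle, then $\rho_{uv}\le(1+\eps)^{-1/2}y_uy_v$.
\end{lemma}

\begin{proof}
Let $s=d_u$ and $t=d_v$. By~\eqref{eqF}, the quantity $-2\log\rho_{uv}$ is the total decrease of the terms $a_d$, over all vertices, when $u$ and $v$ are deleted. The vertices $u$ and $v$ contribute $a_s+a_t$. Consider another vertex, of degree $d$. By Lemma~\ref{lemB}, if it is adjacent to exactly one of $u,v$ then it contributes $a_d-a_{d-1}\ge b_d$. If it is adjacent to both then it contributes
\[
a_d-a_{d-2}\ge b_d+b_{d-1}\ge2b_d+\eps\,.
\]
The sum of the values $b_d$ over $N(u)\setminus\{v\}$ is $z_u+sb_s-b_t$, and over $N(v)\setminus\{u\}$ it is $z_v+tb_t-b_s$. Using~\eqref{eqWab}, we obtain
\[
-2\log\rho_{uv}\ge a_s+(s-1)b_s+z_u+a_t+(t-1)b_t+z_v=-2\log(y_uy_v)\,.
\]
If $uv$ lies in a triangle, we may add $\eps\ge\log(1+\eps)$ to the right side.
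\end{proof}

For an ordered pair $(u,v)$ of adjacent vertices, define the weight
\[
\theta_{uv}=1+d_u(b_{d_v}-b_{d_u})\,.
\]
These weights are chosen so that
\begin{equation}\label{eqThetaSum}
\sum_{v\in N(u)}\theta_{uv}=d_u(1+z_u)\,.
\end{equation}

\begin{lemma}\label{lemTheta}
For adjacent $u,v$ we have $d_u/\Delta\le\theta_{uv}\le d_u$ and $\theta_{uv}\theta_{vu}\ge1$. If $d_u\ne d_v$, then $\theta_{uv}\theta_{vu}\ge1+\eps$.
\end{lemma}

\begin{proof}
If $d_u=d_v$ then both weights are $1$. Otherwise name the ends so that $s=d_u>t=d_v$, and let $\delta=b_t-b_s$. By Lemma~\ref{lemB},
\[
\frac{x^2}{s^3}\le\delta\le\sum_{j=t}^{s-1}\frac1{(j+1)^2}\le\frac{s-1}{s}\sum_{j=t}^{s-1}\frac1{j(j+1)}=\frac{s-1}{s}\left(\frac1t-\frac1s\right).
\]
So both $\theta_{uv}/s=1/s+\delta$ and $\theta_{vu}/t=1/t-\delta$ lie in $[1/s,1/t]\subseteq[1/\Delta,1]$. Finally,
\[
\theta_{uv}\theta_{vu}=(1+s\delta)(1-t\delta)=1+\delta(s-t-st\delta)\ge1+\frac{\delta(s-t)}{s}\ge1+\eps\,.\qedhere
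\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemLocal}]
Let $\chi_{uv}$ be $1$ if $uv$ is defective and $0$ otherwise. Since $\eps\le1$, we have $(1+\eps)^{-1/2}\le1-\eps/4$. Lemmas~\ref{lemProduct} and~\ref{lemTheta} and the AM--GM inequality give
\[
\rho_{uv}\le\Big(1-\frac{\eps\chi_{uv}}4\Big)\sqrt{\theta_{uv}\theta_{vu}}\,y_uy_v\le\Big(1-\frac{\eps\chi_{uv}}4\Big)\frac{\theta_{uv}y_u^2+\theta_{vu}y_v^2}{2}\,.
\]
We sum over the edges and collect the terms at each vertex. Let $S_u$ be the number of defective edges at $u$. By Lemma~\ref{lemTheta}, each term of the sum~\eqref{eqThetaSum} is at least a fraction $\Delta^{-2}$ of the whole. Hence
\begin{align*}
\sum_{uv\in E(G)}\rho_{uv}&\le\frac12\sum_u\frac{d_u}{w_{d_u}}(1+z_u)e^{-z_u}\Big(1-\frac{\eps S_u}{4\Delta^2}\Big)\\
&\le\frac12\sum_u\frac{d_u}{w_{d_u}}\Big(1-\frac{\eps S_u}{4\Delta^2}\Big)\le\frac{F_G'}{F_G}-\frac{\eps S(G)}{4\Delta^2(1+\lam)}\,.
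\end{align*}
The last step uses~\eqref{eqF}, the bound $d_u/w_{d_u}\ge1/(1+\lam)$, and $\sum_uS_u=2S(G)$.
\end{proof}

\section{Proof of Theorem~\ref{thmStab}}\label{secStab}

A regular triangle-free graph has no defective edges, so Lemma~\ref{lemLocal} alone gains nothing on it. However, deleting the ends of an edge creates a defective edge unless the component is a biclique. We use this by including both $S$ and $T$ in the induction hypothesis. Let
\[
\kappa_1=\frac1{64\Delta^{10}}\,,\qquad\kappa_2=\frac{\kappa_1}{4\Delta^3}=\frac1{256\Delta^{13}}\,,\qquad\Phi_G=\kappa_1x^3S(G)+\kappa_2x^4T(G)\,.
\]

\begin{proof}[Proof of Theorem~\ref{thmStab}]
We prove that $Z_G\le F_Ge^{-\Phi_G}$ for all graphs of maximum degree at most $\Delta$, by induction on the number of vertices. Both sides equal $1$ if $\lam=0$ or if $G$ has no edges. Write $S=S(G)$, $T=T(G)$ and $\delta_{uv}=\Phi_G-\Phi_{G-u-v}$. By~\eqref{eqDeriv} and the induction hypothesis,
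\[
Z_G'\le F_Ge^{-\Phi_G}\sum_{uv}\rho_{uv}e^{\delta_{uv}}\,.
\]
It suffices to show that the sum is at most $F_G'/F_G-\Phi_G'$. By Lemma~\ref{lemLocal}, this follows from
\begin{equation}\label{eqStabGoal}
(1+\lam)\Phi_G'+\sum_{uv}(1+\lam)\rho_{uv}\big(e^{\delta_{uv}}-1\big)\le\frac{x^2S}{4\Delta^6}\,.
\end{equation}
As $x'=(1+\lam)^{-2}$, the first term is at most $3\kappa_1x^2S+4\kappa_2x^3T$.

For an edge $uv$ let $U=N(u)\cup N(v)$. This set contains $u$ and $v$ and has at most $2\Delta$ vertices. An edge disjoint from $U$ is defective in $G-u-v$ exactly when it is defective in $G$, so $S-S(G-u-v)\le2\Delta^2$. Deleting $u$ and $v$ removes at most $2\Delta-1$ edges and breaks their component into at most $2\Delta-2$ pieces. A piece that is a biclique has at most $\Delta^2$ edges. Thus $T-T(G-u-v)\le2\Delta^3$, and
\begin{equation}\label{eqDelta}
\delta_{uv}\le\kappa_1x^3\Big(S-S(G-u-v)+\frac12\Big)\,.
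\end{equation}
We divide the edges $uv$ into three classes.

\begin{enumerate}
\item \emph{The component of $uv$ is a biclique.} Then $\delta_{uv}=0$.

\item \emph{Some defective edge meets $U$.} A given vertex lies in $U$ for at most $\Delta^2$ edges $uv$, so this class has at most $2\Delta^2S$ members. By~\eqref{eqDelta} we have $\delta_{uv}\le3\Delta^2\kappa_1x^3\le1$, and so $e^{\delta_{uv}}-1\le6\Delta^2\kappa_1x^3$. By~\eqref{eqF} and~\eqref{eqAmono} we have $\rho_{uv}\le e^{-a_1}=1/(1+\lam)$. This class therefore contributes at most $12\Delta^4\kappa_1x^3S$ to the sum in~\eqref{eqStabGoal}.

\item \emph{All other edges.} There are at least $T-2\Delta^2S$ of them. No defective edge meets $U$, so the vertices of $U$ and their neighbors all have the same degree $d$, and $N(u)$ and $N(v)$ are disjoint independent sets. If no edge left $U$, the component would be $K_{d,d}$. So $d\ge2$ and some edge leaves $U$. In $G-u-v$ its ends have degrees $d-1$ and $d$, which gives $S(G-u-v)\ge S+1$. By~\eqref{eqDelta}, $e^{\delta_{uv}}-1\le-\kappa_1x^3/4$. Moreover
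\[
\rho_{uv}=e^{-a_d-(d-1)b_d}=\frac1{w_d}\ge\frac1{\Delta(1+\lam)}\,.
\]
Each edge of this class therefore contributes at most $-\kappa_1x^3/(4\Delta)$.
\end{enumerate}

Altogether, the left side of~\eqref{eqStabGoal} is at most
\[
\Big(3+12\Delta^4+\frac\Delta2\Big)\kappa_1x^2S+\Big(4\kappa_2-\frac{\kappa_1}{4\Delta}\Big)x^3T\le16\Delta^4\kappa_1x^2S=\frac{x^2S}{4\Delta^6}\,,
\]
where we used $x\le1$ and $\Delta\ge2$.
\end{proof}

\section{Proof of Theorem~\ref{thmCoeff}}\label{secCoeff}

We use one classical result.

\begin{theorem}[Heilmann, Lieb~\cite{HL}]\label{thmHL}
If a graph $B$ has maximum degree at most $\Delta$, then $Z_B(\lam)=\prod_i(1+\xi_i\lam)$ for some real numbers $\xi_i\in(0,4\Delta]$.
\end{theorem}

Since $\sum_i\xi_i=|E(B)|$, it follows that for $|\lam|<1/(4\Delta)$,
\begin{equation}\label{eqSeries}
\frac{Z_B'}{Z_B}=\sum_{j\ge0}(-\lam)^j\sum_i\xi_i^{j+1}\,,\qquad\text{where }0\le\sum_i\xi_i^{j+1}\le(4\Delta)^j|E(B)|\,.
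\end{equation}

Let $G$ and $H$ be as in Theorem~\ref{thmCoeff}, and assume that they are not isomorphic. Write $G=G_0\cup K$, where $K$ is the union of the components of $G$ that are bicliques. Comparing the numbers of vertices of each degree shows that $H=H_0\cup K$, where $H_0$ is a union of bicliques with the degree sequence of $G_0$. Both $G_0$ and $H_0$ have $T=T(G)\ge1$ edges. Let $2R$ be their number of vertices. As $H_0$ has a perfect matching, $R\le T$.

Set $N=n/2$ and $L=2^{12}\Delta^{13}$. The assumption on $n$ gives $N\ge L^{24}$. Since $L\ge2^{25}$, this implies
\begin{equation}\label{eqNlarge}
N>L^{23}\log^2(N+1)\,.
\end{equation}
We have $F_G=Z_H$ and $x\ge\min(\lam,1)/2$, so Theorem~\ref{thmStab} gives
\begin{equation}\label{eqD}
D(\lam):=\log\frac{Z_H(\lam)}{Z_G(\lam)}=\log\frac{Z_{H_0}(\lam)}{Z_{G_0}(\lam)}\ge\frac TL\min(\lam,1)^4\qquad(\lam>0)\,.
\end{equation}

Write $D=\sum_jD_j\lam^j$ near $0$. Applying~\eqref{eqSeries} to $G_0$ and $H_0$ shows that $|D_j|\le T(4\Delta)^{j-1}$. The numbers $m_0,m_1,m_2$ depend only on the degree sequence, so $D_0=D_1=D_2=0$. Then $m_3(H)-m_3(G)=D_3\ge0$ by~\eqref{eqD}. This proves the theorem for $k\le3$. The remaining values of $k$ are covered by Lemmas~\ref{lemSmall} and~\ref{lemLarge}.

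\begin{lemma}\label{lemSmall}
If $4\le k\le N/L^2$, then $m_k(G)<m_k(H)$.
\end{lemma}

\begin{proof}
For $\tau\in[0,1]$ write $Z_G^{1-\tau}Z_H^\tau=Z_Ge^{\tau D}=\sum_jc_j(\tau)\lam^j$. Then $c_k(0)=m_k(G)$ and $c_k(1)=m_k(H)$, so it suffices to show that $\partial c_k/\partial\tau>0$.

Let $h=|E(G)|\ge N$ and $\mu=2k/h\le2/L^2$, and note that $4\Delta\mu\le1/3$. We claim that
\[
0<c_{j-1}\le\mu c_j\qquad\text{for }1\le j\le k\,.
\]
By~\eqref{eqSeries}, the logarithmic derivative of $Z_G^{1-\tau}Z_H^\tau$ has constant term $h$, and its coefficient of $\lam^i$ is at most $h(4\Delta)^i$ in absolute value. We have $c_0=1$. If $0\le j<k$ and the claim holds for all indices up to $j$, then
\[
(j+1)c_{j+1}\ge hc_j-h\sum_{i=1}^j(4\Delta)^ic_{j-i}\ge hc_j\Big(1-\sum_{i\ge1}(4\Delta\mu)^i\Big)\ge\frac{hc_j}2\,.
\]
This gives the claim for $j+1$.

Now let $\nu=c_{k-4}/c_{k-3}\in(0,\mu]$. Since $\partial c_k/\partial\tau=\sum_{j=3}^kD_jc_{k-j}$, we have
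\begin{align*}
\frac1{c_{k-4}}\frac{\partial c_k}{\partial\tau}&\ge\frac{D_3}\nu+D_4-\sum_{j\ge5}|D_j|\mu^{j-4}\\
&\ge\frac{D(\nu)}{\nu^4}-2\sum_{j\ge5}|D_j|\mu^{j-4}\ge T\Big(\frac1L-3(4\Delta)^4\mu\Big)\,,
\end{align*}
using~\eqref{eqD} in the last step. This is positive because $\mu\le2/L^2$ and $L>1536\Delta^4$.
\end{proof}

For larger $k$ we need to know that the ratios of consecutive coefficients of a union of bicliques change slowly.

\begin{lemma}\label{lemRatio}
Let $B$ be a union of bicliques with $2M$ vertices and maximum degree at most $\Delta$. For $0\le i\le M$ let $f_i=(i+1)m_{i+1}(B)/m_i(B)$. Then $M-i\le f_i\le\Delta(M-i)$, and $0\le f_i-f_{i+1}\le4\Delta$ for $i<M$.
\end{lemma}

\begin{proof}
The number $f_i$ is the average number of edges that remain when the vertices of an $i$-edge matching are deleted. What remains is a union of bicliques on $2(M-i)$ vertices, which gives the first assertion.

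By Theorem~\ref{thmHL} and Rolle's theorem, $Z_B^{(i)}(\lam)/Z_B^{(i)}(0)=\prod_j(1+\zeta_j\lam)$ with all $\zeta_j\in(0,4\Delta]$. Differentiating once and twice at $0$ gives $f_i=\sum\zeta_j$ and $f_if_{i+1}=(\sum\zeta_j)^2-\sum\zeta_j^2$. Hence $f_i-f_{i+1}=\sum\zeta_j^2/\sum\zeta_j\in(0,4\Delta]$.
\end{proof}

\begin{lemma}\label{lemLarge}
If $N/L^2\le k\le N$, then $m_k(G)<m_k(H)$.
\end{lemma}

\begin{proof}
The case $k=N$ follows by letting $\lam\to\infty$ in~\eqref{eqD}, so assume that $\ell=N-k\ge1$. Since $16\Delta^4\le L$, the bound~\eqref{eqD} gives
\begin{equation}\label{eqD2}
D(\lam)\ge\frac T{L^{10}}\qquad\text{whenever }\lam\ge\frac1{2\Delta L^2}\,.
\end{equation}

Suppose first that $T>L^{10}\log(N+1)$. Take $\lam=m_{k-1}(H)/m_k(H)$. By Lemma~\ref{lemRatio} we have $\lam\ge k/(\Delta N)\ge1/(\Delta L^2)$, and the ratios $m_i(H)/m_{i+1}(H)$ increase with $i$. So $m_k(H)\lam^k$ is a largest term of $Z_H(\lam)$, and by~\eqref{eqD2},
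\[
m_k(G)\lam^k\le e^{-D(\lam)}Z_H(\lam)\le e^{-D(\lam)}(N+1)m_k(H)\lam^k<m_k(H)\lam^k\,.
\]

Now suppose that $T\le L^{10}\log(N+1)$. By~\eqref{eqNlarge},
\begin{equation}\label{eqTsmall}
L^3T^2<N\quad\text{and}\quad L^{13}T<N\,.
\end{equation}
Let $i=k-R$. Then $i\ge N/(2L^2)$, and $K$ has $2(i+\ell)$ vertices. We apply Lemma~\ref{lemRatio} to $K$ and take
\[
\lam=\frac{m_i(K)}{m_{i+1}(K)}=\frac{i+1}{f_i}\ge\frac i{\Delta\ell}\ge\frac1{2\Delta L^2}\,.
\]
For $j\ge0$ let $\omega_j=\lam^jm_{i+j}(K)/m_i(K)$. When $j\le\ell$,
\[
\omega_j=\prod_{r=0}^{j-1}\frac{i+1}{i+r+1}\cdot\frac{f_{i+r}}{f_i}\,.
\]
Both fractions lie in $[0,1]$. The first is at least $1-r/i$ and the second is at least $1-4\Delta r/\ell$. Hence
\begin{equation}\label{eqOmega}
0\le1-\omega_j\le\frac{j^2}2\Big(\frac1i+\frac{4\Delta}\ell\Big)\,.
\end{equation}
This also holds for $j>\ell$, where $\omega_j=0$ and the right side exceeds $1$.

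Let $A=m_i(K)\lam^{-R}$, and let $J$ be the random variable on $\{0,\dots,R\}$ that takes the value $j$ with probability $m_{R-j}(H_0)\lam^{R-j}/Z_{H_0}(\lam)$. Splitting a matching between $K$ and the rest of the graph gives
\begin{align*}
m_k(G)&=A\sum_{j=0}^Rm_{R-j}(G_0)\lam^{R-j}\omega_j\le AZ_{G_0}(\lam)\,,\\
m_k(H)&=A\sum_{j=0}^Rm_{R-j}(H_0)\lam^{R-j}\omega_j=AZ_{H_0}(\lam)\,\E\,\omega_J\,.
\end{align*}
It remains to show that $\E\,\omega_J>e^{-D(\lam)}$.

Lemma~\ref{lemRatio} applied to $H_0$ gives $jm_{R-j}(H_0)\le Rm_{R-j+1}(H_0)$ for $1\le j\le R$. Thus $\E J\le R/\lam\le R\Delta\ell/i$. As $J\le R$, we get $\E J^2\le R^2\min(1,\Delta\ell/i)$. By~\eqref{eqOmega},
\[
1-\E\,\omega_J\le\frac{(1+4\Delta^2)R^2}{2i}\le\frac{6\Delta^2L^2T^2}N\le\frac{L^3T^2}{2N}\,.
\]
We have $1-\eta\ge e^{-2\eta}$ for $0\le\eta\le1/2$. So~\eqref{eqTsmall} and~\eqref{eqD2} give
\[
\E\,\omega_J\ge e^{-L^3T^2/N}>e^{-T/L^{10}}\ge e^{-D(\lam)}\,.\qedhere
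\]
\end{proof}

This completes the proof of Theorem~\ref{thmCoeff}.

\section{Extensions}\label{secConclude}

We begin with graphs of given order and size.

\begin{proof}[Proof of Corollary~\ref{corEdges}]
By Lemma~\ref{lemB}, the sequence $(a_t)_{t\ge0}$ is strictly concave. Among sequences of nonnegative integers of given length and sum, $\sum_va_{d_v}$ is therefore largest exactly when any two terms differ by at most $1$. Hence $Z_G\le F_G\le F_H=Z_H$. If equality holds, then $G$ has the degree sequence of $H$, and by Theorem~\ref{thmMain} it is a union of bicliques. So $G$ is isomorphic to $H$.
\end{proof}

Most degree sequences are not realized by a union of bicliques, for reasons of divisibility. For bounded degrees, Theorem~\ref{thmMain} is nevertheless tight up to a constant factor, and Theorem~\ref{thmStab} describes the extremal graphs.

\begin{cor}
Let $\Delta\ge2$, and let $G$ maximize $m(G)$ among the graphs with a given degree sequence whose terms lie in $\{1,\dots,\Delta\}$. Then $m(G)\ge(2\Delta)^{-3\Delta^2/2}F_G(1)$, and all but at most $2^{13}\Delta^{16}$ edges of $G$ lie in components that are bicliques.
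\end{cor}

\begin{proof}
While the sequence has at least $2\Delta^2+2\Delta$ terms, some value $t$ occurs at least $2t$ times, and we remove $2t$ of these terms to form a $K_{t,t}$. Fewer than $3\Delta^2$ terms remain. If nothing was removed, they form a degree sequence by assumption. Otherwise there are at least $2\Delta^2$ of them and their sum is even, so they form a degree sequence by the Erd\H{o}s--Gallai criterion. At $\lam=1$ we have $e^{a_t}\le w_t\le2\Delta$ for $1\le t\le\Delta$. The graph we have built therefore has at least $(2\Delta)^{-3\Delta^2/2}F_G(1)$ matchings. Theorem~\ref{thmStab} now gives $T(G)\le2^{12}\Delta^{13}\cdot\frac32\Delta^2\log(2\Delta)\le2^{13}\Delta^{16}$.
\end{proof}

Two other natural bounds for irregular graphs turn out to be false. The direct analogue of the theorem of~\cite{SSSZ} would be $m(G)\le\prod_{uv}m(K_{d_u,d_v})^{1/(d_ud_v)}$. For the path with four edges, the left side is $8$ and the right side is $3\sqrt7<8$.

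Ilinca and Kahn~\cite[Section~3]{IK} proposed a different extension of Br\'egman's theorem. Let $G$ be bipartite with parts $X$ and $Y$, where $\alpha=|X|/|Y|\le1$, and let $\psi(d,t)=t^{-1}\log\big(d!/\Gamma(d-t+1)\big)$. They conjectured that
\begin{equation}\label{eqIK}
\log m_{|X|}(G)\le\sum_{v\in X}\psi(d_v,\alpha d_v)\,.
\end{equation}
Take one copy of $K_{3,7}$ and $s$ copies of $K_{1,2}$, with the smaller side of each in $X$. The left side of~\eqref{eqIK} is $s\log2+\log210$, and $\log210>5.347$. We have $2\alpha=1-1/(2s+7)$, $\psi(2,1)=\log2$, and $\partial_t\psi(2,1)=1-\gamma-\log2$, where $\gamma$ is Euler's constant. As $s\to\infty$, the right side minus $s\log2$ therefore tends to
\[
\frac{\log2+\gamma-1}2+\frac67\log\frac{7!}{\Gamma(9/2)}<0.136+5.205=5.341\,.
\]
So~\eqref{eqIK} fails for large $s$. This example does not affect the case singled out in~\cite{IK}, in which all vertices of $X$ have the same degree.

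Finally, we expect that Theorem~\ref{thmCoeff} needs no lower bound on $n$.

\begin{conj}\label{conjIrr}
If $G$ has the same degree sequence as a disjoint union $H$ of bicliques, then $m_k(G)\le m_k(H)$ for every $k$.
\end{conj}

An argument from~\cite{DJPR1} shows that this always holds up to a factor $3\sqrt n$. Choose $\lam$ so that $m_k(H)\lam^k$ is a largest term of $Z_H(\lam)$. By Theorem~\ref{thmHL}, the size of a matching drawn from the monomer-dimer model on $H$ has variance at most $n/8$. Theorem~\ref{thmMain} and Chebyshev's inequality then give
\[
m_k(G)\lam^k\le Z_H(\lam)\le\tfrac43\big(\sqrt{2n}+1\big)m_k(H)\lam^k\le3\sqrt n\,m_k(H)\lam^k\,.
\]
Our induction does not prove Conjecture~\ref{conjIrr} directly, because $F_G$ is in general not a polynomial and can have negative Taylor coefficients. We also do not know whether $Z_G'/Z_G\le F_G'/F_G$ for all graphs. This would strengthen Theorem~\ref{thmMain}, and for regular graphs it is proved in~\cite{DJPR1}.

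\end{document}
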